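\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Mol}[1]{\mathit{Mol}/#1}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Sdi}{\operatorname{Sd}^{\triangleleft}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\frdim}{\operatorname{frdim}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\li}{\mathtt{i}}
\newcommand{\lo}{\mathtt{o}}
\newcommand{\lm}{\mathtt{n}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
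\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=1pt,topsep=1ex}

\title{An exact $(\infty,n)$-categorical pasting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a polygraph is free as an $(\infty,n)$-category if and only if each of its decomposable arrows has a contractible category of subdivisions. No acyclicity, regularity or positivity is assumed, and the same criterion holds for every directed complex. We then realise every non-empty finite homotopy type as the poset of subdivisions of a $4$-dimensional molecule. It follows that the criterion is strictly more general than frame-acyclicity, and that it is undecidable. We disprove Henry's conjecture in the least possible dimensions, which are $3$ for positive polygraphs and $4$ for regular polygraphs. We also disprove, for $n\geq4$, Chanavat's conjectural description of diagrammatic $(\infty,n)$-categories.
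\end{abstract}

\tableofcontents

\section*{Introduction}

A polygraph builds a strict $n$-category by attaching generators one dimension at a time. The same attachments can be made among flagged $(\infty,n)$-categories, and one speaks of a \emph{homotopy polygraph} when the two results agree. A functor from a homotopy polygraph to an $(\infty,n)$-category is specified by its values on the generators, with no further coherence data. A pasting theorem identifies polygraphs with this property.

Building on work of Campion \cite{Cam}, Chanavat proved that the strict $\omega$-category $\Mol X$ of pasting diagrams in a directed complex $X$ is a homotopy polygraph whenever $X$ has frame-acyclic molecules \cite[Theorem 3.17]{Cha}. Her article leaves three questions open.
\begin{enumerate}
\item Is every regular polygraph, or even every positive polygraph, a homotopy polygraph \cite[Comment 3.40]{Cha}? The expected positive answer is known as Henry's conjecture \cite{Hen18,Cam}.
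\item Which homotopy types occur as posets of subdivisions of molecules \cite[Comment 2.53]{Cha}?
\item Are diagrammatic $(\infty,n)$-categories the localisation of $(\infty,n)$-categories at the spines of molecules, as conjectured in her introduction?
\end{enumerate}
We replace frame-acyclicity by a necessary and sufficient condition, and answer the three questions.

To an arrow $\mu$ we attach a category $\Sd\mu$, whose objects are the non-trivial ways of writing $\mu$ as the composite of a theta-shaped diagram. Our main result is Theorem \ref{thm:main}.

\begin{thm*}
Let $C$ be any polygraph, or let $C=\Mol X$ for any directed complex $X$. Then $C$ is a polygraph and a homotopy polygraph if and only if $\Sd\mu$ is contractible for every decomposable arrow $\mu$ of $C$.
\end{thm*}

\noindent The proof shows that $C$ is built, up to homotopy, by attaching one cone on $\Sd\mu$ for each arrow $\mu$, and that these attachments never cancel one another. Next, Theorem \ref{thm:universal} shows that the spaces $\Sd\mu$ are arbitrary.

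\begin{thm*}
For every non-empty finite simplicial complex $L$ there is a $4$-dimensional molecule $U_L$ with $\Sd U_L\simeq L$, in which every other decomposable pasting diagram has a contractible poset of subdivisions.
\end{thm*}

\noindent None of these molecules is frame-acyclic. Contractible complexes $L$ therefore give homotopy polygraphs outside the scope of \cite{Cha}. Moreover, no algorithm decides whether a given $4$-dimensional molecule generates a homotopy polygraph (Corollary \ref{cor:undecidable}). So, unlike frame-acyclicity, an exact criterion cannot be a finite combinatorial test. Theorem \ref{thm:henry} settles the first question.

\begin{thm*}
All positive $n$-polygraphs are homotopy polygraphs if and only if $n\leq2$. All regular $n$-polygraphs are homotopy polygraphs if and only if $n\leq3$.
\end{thm*}

\noindent The two ``if'' statements are Chanavat's, and the counterexamples are new. The regular one has three generating $4$-arrows, any two of which can be applied simultaneously, but not all three. Its six orders of composition form a hexagon that nothing fills.

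\subsection*{A consequence for the diagrammatic model}

Inverting the spine of $U_L$ destroys homotopical information. For $L=S^0$ we obtain Theorem \ref{thm:diagrammatic}, which answers the third question.

\begin{thm*}
Let $n\geq4$. An $(\infty,n)$-category that is local for the fundamental spines of $n$-molecules has a $4$-truncated space of objects. Hence these local objects do not form an $\infty$-category equivalent to that of diagrammatic $(\infty,n)$-categories.
\end{thm*}

\subsection*{Related work}

Pasting theorems for $(\infty,2)$-categories were proved in \cite{Col,HORR}. Posets of subdivisions, and the idea of deducing a pasting theorem from their contractibility, are due to Campion \cite{Cam}. The presheaf $Y$ of Proposition \ref{prop:attach} is a variant of one of his constructions, and Lemma \ref{lem:join} reorganises his use of Quillen's Theorem A. Chanavat anticipated that contractibility would suffice for regular polygraphs \cite[Comment 3.40]{Cha}. What we add is the extension to all polygraphs and the converse. We use none of the theorems of \cite{Cam}; see Comment \ref{comm:campion}.

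The combinatorics of molecules comes from Hadzihasanovic and Kessler \cite{Had,HK}. A molecule with a disconnected poset of subdivisions was already known \cite[Example 8.2.20]{Had}, \cite[Comment 2.53]{Cha}. Its $\omega$-category of pasting diagrams is not a polygraph, so it does not contradict Henry's conjecture.

Our molecules encode concurrent programs in the style of Dijkstra \cite{Dij}. Ziemia\'nski realised every connected finite homotopy type as a component of the execution space of such a program \cite{Zie15}, and modelled execution spaces by cube chains \cite{Zie16}. We need a different program, since we must also control all partial executions.

\subsection*{Organisation of the article}

Section \ref{sec:ranked} defines subdivisions for a class of strict $\omega$-categories that contains both polygraphs and the $\Mol X$. Section \ref{sec:molecules} studies subdivisions of molecules and constructs $U_L$. Section \ref{sec:pasting} proves the pasting theorem, using only Section \ref{sec:ranked}, and ends with the applications. We follow the terminology of \cite{Cha}. A category is called contractible, or connected, when its classifying space is. Connected spaces are non-empty.

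\section{Ranked $\omega$-categories and their subdivisions}\label{sec:ranked}

\subsection{Factors and ranks}

A strict $\omega$-category is viewed as a single set of arrows with operations $\partial^\pm_k$ and $\cp k$, so an arrow is identified with its identities.

\begin{dfn}[Factor]
The relation ``is a \emph{factor} of'' is the preorder generated by declaring $x$ and $y$ to be factors of $x\cp ky$. By the unit laws, the boundaries of an arrow are among its factors. A set of arrows is \emph{closed} if it contains the factors of its members. A splitting $\mu=x\cp ky$ is \emph{proper} if $\dim x>k$ and $\dim y>k$. An arrow is \emph{decomposable} if it has a proper splitting.
\end{dfn}

\begin{dfn}[Ranked $\omega$-category]
A strict $\omega$-category $C$ is \emph{ranked} if
\begin{enumerate}
\item $\dim(x\cp ky)=\max(\dim x,\dim y)$ for all composable $x,y$;
\item there is a function $\rho$ from $C$ to a well-ordered set such that $\rho(x)<\rho(\mu)$ whenever $\mu=x\cp ky$ or $\mu=y\cp kx$ with $\dim y>k$.
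\end{enumerate}
If instead $\dim y\leq k$, then $x=\mu$. Thus every factor of $\mu$ other than $\mu$ has smaller rank.
\end{dfn}

\begin{lem}\label{lem:ranked}
Every polygraph is ranked, and its indecomposable arrows are its generators. For every directed complex $X$, the $\omega$-category $\Mol X$ is ranked, and its indecomposable arrows are the cells of $X$.
\end{lem}
\begin{proof}
For $\Mol X$, take the number of elements of the shape as the rank. A molecule has no proper splitting exactly when it is an atom.

In a polygraph, let $j\geq1$. An arrow $x$ of dimension $\leq j$ contains a well-defined number $\lambda_j(x)$ of occurrences of $j$-dimensional generators. This number is additive under $\cp k$ for $k<j$, and vanishes exactly when $\dim x<j$; see \cite[Section 1.2]{Hen19}. This gives the first axiom. Put $\rho(x)=(\lambda_j(\partial^-_jx))_{j\geq1}$, and well-order finitely supported sequences by comparing them at the last index where they differ. Let $\mu$ be a $k$-composite of $x$ and $y$ with $\dim y>k$. Then $\rho_j(\mu)=\rho_j(x)+\rho_j(y)$ for $j>k$, and the last non-zero entry of $\rho(y)$ has index $\dim y$. Hence $\rho(x)<\rho(\mu)$.

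Every arrow is a composite of generators, so an indecomposable arrow is a generator. If a generator $g$ had a proper splitting, counting occurrences of $g$ would show that $g$ is a factor of one of the two parts. This contradicts the second axiom.
\end{proof}

\subsection{The category of subdivisions}

\begin{dfn}[Thetas]
An object $\theta$ of Joyal's category $\Theta$ is free on a globular set. Its \emph{leaves} are the generators that are not boundaries of other generators, and its \emph{big arrow} $b_\theta$ is the composite of all its generators. A functor of thetas is \emph{active} if it preserves big arrows, \emph{inert} if it comes from a map of globular sets, and a \emph{collapse} if it is a split epimorphism. We write $O^d$ for the $d$-globe. We use the following facts.
\begin{enumerate}[(T1)]
\item Every functor of thetas is uniquely an active functor followed by an inert one, and inert functors are monic. In particular, an arrow $x$ of $\theta$ is the big arrow of a unique inert subobject $\theta_x\subseteq\theta$.
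\item Every section of a presheaf on $\Theta$ is uniquely a collapse followed by a non-degenerate section, which we call its \emph{core}. Collapses are active and send generators to generators. The non-degenerate functors between thetas are the monomorphisms. A functor $u\colon\theta\to C$ is non-degenerate if and only if it preserves the dimension of each leaf.
\item If $f$ is active and preserves the dimension of a leaf $x$, then $f(x)$ has a leaf of that dimension as a factor.
\item The factors of an arrow $x$ of $\theta$ are the arrows of $\theta_x$.
\end{enumerate}
For the first two, see \cite{Ber,BR}. The last two follow by induction, on writing $\theta$ as a wedge of suspensions. Indeed, an arrow is a tuple of arrows in consecutive summands, an active functor has active components, and a $k$-splitting of one entry of a tuple extends by units to a $(k+1)$-splitting of the tuple.
\end{dfn}

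\begin{lem}\label{lem:sections}
Let $C$ be ranked, let $u\colon\theta\to C$ be non-degenerate, and put $\mu=u(b_\theta)$. Then
\begin{enumerate}
\item $\dim\mu=\dim\theta$;
\item $um$ is non-degenerate for every active monomorphism $m$ into $\theta$;
\item $\rho(u(x))<\rho(\mu)$ for every arrow $x\neq b_\theta$ of $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
If an arrow $y$ of $\theta$ has a leaf of dimension $e$ as a factor, then $\dim u(y)\geq e$. This gives the first point and, with (T3), the second.

By (T4), an arrow $x\neq b_\theta$ is a factor of some $x'$ such that $b_\theta$ is a $k$-composite of $x'$ and an arrow $y$ with $\dim y>k$. We claim that $y$ has a leaf of dimension $>k$ as a factor. If $\dim x'\leq k$, this holds because $y=b_\theta$. Otherwise, apply (T3) to the active functor that classifies the splitting. Hence $\dim u(y)>k$, and $\rho(u(x))\leq\rho(u(x'))<\rho(\mu)$.
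\end{proof}

\begin{dfn}[Subdivision]
Let $\mu$ be an arrow of dimension $d$ in a ranked $\omega$-category $C$. The category $\Sdi\mu$ has as objects the non-degenerate functors $u\colon\theta_u\to C$ from a theta with $u(b_{\theta_u})=\mu$. Its morphisms are the functors over $C$. These are monic by (T2) and active by Lemma \ref{lem:sections}. The functor $O^d\to C$ classifying $\mu$ is an initial object, and no other object maps to it. We write $\Sd\mu$ for the full subcategory on the other objects, which are those whose domain is not a globe. The images of the leaves of $\theta_u$ are the \emph{pieces} of $u$.
\end{dfn}

\begin{rmk}\label{rmk:sd}
By Lemma \ref{lem:sections}, $\Sd\mu$ is empty exactly when $\mu$ is indecomposable. If $\mu$ is a pasting diagram of shape $V$ in a directed complex, then $\Sd\mu$ depends only on $V$. It is the finite poset $\Sd V$ of \cite[Definition 2.40]{Cha}, by \cite[Propositions 1.42 and 2.35]{Cha}.
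\end{rmk}

\begin{exm}
Let $C$ be generated by one object and one $2$-arrow $\alpha$. Then $\Sd(\alpha\cp1\alpha)$ has two objects, given by $\cp1$ and $\cp0$, and two parallel morphisms between them. This is the Eckmann--Hilton circle.
\end{exm}

\section{Subdivisions of molecules}\label{sec:molecules}

\subsection{A join formula}

\begin{dfn}[Flow graphs and layerings]
We call the $d$-dimensional elements of a molecule $U$ its \emph{$d$-cells}. The graph $\M_kU$ has as vertices the maximal elements of dimension $>k$, with an edge $x\to y$ when $\Delta^+_kx\cap\Delta^-_ky\neq\varnothing$. The integer $\frdim U$ is the largest dimension of an element lying below two distinct maximal elements. The molecule $U$ is \emph{frame-acyclic} if $\M_{\frdim V}V$ is acyclic for every submolecule $V\sqsubseteq U$.

A \emph{$k$-pre-layering} is a decomposition $U=U_1\cp k\cdots\cp kU_m$ with all $\dim U_i>k$. A \emph{$k$-pre-ordering} is an ordered partition of the vertices of $\M_kU$ in which no edge goes backwards. One drops ``pre'' when each part contains a single vertex. We use the following known results.
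\begin{enumerate}[(M1)]
\item A $k$-pre-layering induces a $k$-pre-ordering, which determines it \cite[Proposition 2.13]{Cha}. We identify it with this pre-ordering.
\item If $U$ is frame-acyclic and $\frdim U\leq k<\dim U$, every $k$-pre-ordering is a pre-layering \cite[Proposition 2.18]{Cha}. Molecules of dimension $\leq3$ are frame-acyclic \cite[Theorem 8.4.11]{Had}.
\item If $W$ is a molecule of dimension $\leq d$, gluing a $d$-dimensional atom along its input boundary to a submolecule of $\partial^+_{d-1}W$ gives a molecule. Every $d$-dimensional molecule $V$ has a $(d-1)$-layering. Given a $(d-1)$-ordering $x_1,\dots,x_m$ of $V$, put $W_0=\partial^-_{d-1}V$ and $W_i=\partial^+_{d-1}(W_{i-1}\cup\cl x_i)$. The ordering is a layering if and only if $\partial^-_{d-1}x_i\sqsubseteq W_{i-1}$ for all $i$ \cite[Chapter 4]{Had}.
\item Let $A\subseteq W$ be $3$-dimensional molecules, with $A$ round. Then $A\sqsubseteq W$ if and only if no path in $\M_2W$ leaves $A$ and returns to it \cite[Sections III and IV]{HK}; see also \cite[Section 8.4]{Had}.
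\end{enumerate}
\end{dfn}

\begin{dfn}[Hereditary molecule]
Let $\Sd_{\leq k}U$, $\Sd_{<k}U$ and $\Sd_kU$ be the subposets of $\Sd U$ on the thetas built from globes using only $\cp j$ with $j\leq k$, $j<k$ and $j=k$ respectively. Thus $\Sd_kU$ is the poset of $k$-pre-layerings with at least two layers, ordered by refinement.

Let $A$ be a piece of dimension $>k$ of an element of $\Sd_{<k}U$. Distinct pieces meet in dimension $<k$, so the vertices of $\M_kA$ are the vertices of $\M_kU$ that lie in $A$. A $k$-pre-layering $z$ of $U$ therefore restricts to a $k$-pre-ordering $z|_A$. We call $U$ \emph{$k$-hereditary} if $z|_A$ is always a pre-layering of $A$.
\end{dfn}

\begin{lem}\label{lem:join}
If $U$ is $k$-hereditary, then $\Sd_{\leq k}U$ is homotopy equivalent to the join $\Sd_{<k}U*\Sd_kU$.
\end{lem}
\begin{proof}
Let $\theta$ be built using $\cp j$ for $j\leq k$. Its leaves of dimension $>k$ are arranged in maximal $\cp k$-chains. Replace each chain by a globe of the same dimension. This gives an active monomorphism $\mathsf R\theta\to\theta$. An active functor into $\theta$ from a theta built using $\cp j$ for $j<k$ factors through it, since such a functor never separates the leaves of a chain. Restriction along these maps is thus a right adjoint $\mathsf R$ to the inclusion $\Sdi_{<k}U\subseteq\Sdi_{\leq k}U$.

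Put $W=\Sd_{<k}U$ and $Z=\Sd_kU$, and let $Y$ be the complement of $Z$ in $\Sd_{\leq k}U$. Then $Y=\mathsf R^{-1}W$ is upward closed, and $\mathsf R\colon Y\to W$ is a homotopy equivalence.

Fix $z=(U_1,\dots,U_m)$ in $Z$, and let $u\in\Sd_{\leq k}U$. An active functor $\theta_z\to\theta_u$ amounts to a labelling of the leaves of dimension $>k$ of $\theta_u$ by $1,\dots,m$, weakly increasing along chains, such that a leaf labelled $i$ has dimension $\leq\dim U_i$. By (M1), it follows that $z\leq u$ if and only if
\begin{itemize}
\item[$(*)$] for each piece of $u$ of dimension $>k$, its vertices of $\M_kU$ lie in a single layer $U_i$, and $i$ is weakly increasing along each chain.
\end{itemize}
For $w\in W$, let $w\vee z$ be obtained by subdividing each piece $A$ of $w$ of dimension $>k$ according to $z|_A$. It lies above $w$ and satisfies $(*)$. Suppose that $u\geq w$ also satisfies $(*)$. Each chain of $\theta_u$ lies in the image of a single leaf of $\theta_w$. Restricting the labelling to the image of the leaf corresponding to $A$ gives a functor $\theta_{z|_A}\to\theta_u$, which lies over $\Mol U$ by (M1). These functors extend $\theta_w\to\theta_u$ to $\theta_{w\vee z}$. So $w\vee z$ is the least upper bound of $w$ and $z$. Consequently $\mathsf R\colon Y_{\geq z}\to W$ has a left adjoint, and is a homotopy equivalence.

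Now $\Sd_{\leq k}U$ is the homotopy pushout of $Z^{\mathrm{op}}\leftarrow T\to Y$, where $T\subseteq Z^{\mathrm{op}}\times Y$ consists of the pairs $z\leq u$. The map $T\to Z^{\mathrm{op}}\times W$ is a fibrewise homotopy equivalence of cocartesian fibrations over $Z^{\mathrm{op}}$. Our homotopy pushout is therefore that of $Z^{\mathrm{op}}\leftarrow Z^{\mathrm{op}}\times W\to W$, which is the join.
\end{proof}

This gives a short proof of \cite[Theorem 2.52]{Cha}.

\begin{prop}\label{prop:fa}
If $U$ is frame-acyclic and not an atom, then $\Sd U$ is contractible.
\end{prop}
\begin{proof}
Let $r=\frdim U$ and $k\geq r$. A piece of an element of $\Sd_{<k}U$ is frame-acyclic of frame dimension $\leq k$, so $U$ is $k$-hereditary by (M2). By Lemma \ref{lem:join}, it suffices to show that $\Sd_rU$ is contractible. By (M2), this is the barycentric subdivision of the poset $D$ of non-empty proper down-sets of the acyclic graph $\M_rU$.

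Two maximal elements share an $r$-cell. An $r$-layering separates them by a splitting $A\cp rB$, and the shared cell lies in $\partial^+_rA=\partial^-_rB$. So $\M_rU$ has an edge. Choose a minimal vertex $x$ that has a successor. Then $S\cup\{x\}\in D$ for all $S\in D$, and $S\subseteq S\cup\{x\}\supseteq\{x\}$ contracts $D$.
\end{proof}

\begin{lem}\label{lem:four}
Let $V$ be a $4$-dimensional molecule with a $3$-ordering $x_1,\dots,x_m$. Let $\Gamma_i$ be the graph whose vertices are $x_i$ and the $3$-cells that are neither input faces of an $x_j$ with $j\leq i$ nor output faces of an $x_j$ with $j\geq i$. It has an edge $y\to y'$ when $\Delta^+_2y\cap\Delta^-_2y'\neq\varnothing$. Then the ordering is a layering if and only if all the $\Gamma_i$ are acyclic. Moreover,
\[\Sd V\simeq\Sd_{<3}V*\Sd_3V.\]
\end{lem}
\begin{proof}
Suppose that the condition of (M3) holds before step $i$, so that $W_{i-1}$ is a molecule containing $\partial^-_3x_i$. Then $\Gamma_i$ is the acyclic graph $\M_2W_{i-1}$ with the $3$-cells of $\partial^-_3x_i$ contracted to a vertex. By (M4), it is acyclic exactly when $\partial^-_3x_i\sqsubseteq W_{i-1}$. This proves the first claim.

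Restrict a $3$-layering to a piece of an element of $\Sd_{<3}V$. The graphs of the restricted ordering are subgraphs of the $\Gamma_i$, so it is a layering. By (M3), every $3$-pre-layering is refined by a layering. Hence $V$ is $3$-hereditary, and Lemma \ref{lem:join} applies.
\end{proof}

\subsection{The molecule of a program}

\begin{dfn}[Program]
A \emph{program} has $k\geq3$ \emph{processes}, indexed by $j\in\mathbb Z/k$, and $\ell\geq1$ \emph{resources}, numbered $1,\dots,\ell$. Process $j$ is a sequence of $N_j\geq1$ \emph{events}. An event is either \emph{idle} or concerns exactly one resource, which it \emph{acquires}, \emph{releases}, or both. A process acquires each resource at most once and releases it at most once. If it does both, the acquisition is not later than the release.

A process \emph{holds} a resource from its acquisition to its release, both included. If there is no acquisition, it holds the resource from the start. If there is no release, it holds it forever. In particular, a process always holds the resources that it does not mention. The only rule will be that no resource is ever held by all processes at once.
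\end{dfn}

\begin{dfn}[Schedule]\label{dfn:schedule}
A \emph{position} is a tuple $a\in\prod_j\{0,\dots,N_j\}$, which counts the events performed by each process. Let $a\leq b$ be positions and let $R$ be a set of resources. A \emph{timing} is a real-valued function $\tau$ on the events between $a$ and $b$, strictly increasing along each process. Earlier events are given the time $-\infty$, and later ones $+\infty$. A timing is a \emph{schedule} if at no real time is a resource of $R$ held by all processes.

The constraint imposed by a resource is either vacuous, or the disjunction of the inequalities $\tau(e)<\tau(e')$, where $e$ runs over its releases and $e'$ over its acquisitions between $a$ and $b$. This disjunction may be empty. So schedules form an open subset $S_R(a,b)$ of a Euclidean space. We omit $R$ when it contains all resources.
\end{dfn}

\begin{dfn}[Tame program]
A program is \emph{tame} if
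\begin{enumerate}
\item $S(0,N)$ is non-empty and contains no constant function;
\item for every interval $R\subseteq\{1,\dots,\ell\}$, possibly empty, and all $a\leq b$, the space $S_R(a,b)$ is empty or contractible, unless $R$ contains all resources and $(a,b)=(0,N)$.
\end{enumerate}
\end{dfn}

\begin{dfn}[Words and windows]
The state of process $j$ after $t$ events is recorded by a word in the letters $\li,\lm,\lo$, namely
\[w^j_t=B_1\,\lm\,B_2\,\lm\cdots\lm\,B_\ell.\]
The \emph{block} $B_r$ is $\li\lm\lo$ if the process then holds $r$, and $\lo\lm\li$ otherwise. The \emph{window} of an event that concerns $r$ is the set of three places occupied by $B_r$. For an idle event we choose two consecutive places as its window. The windows are \emph{sweeping} if, in each process, consecutive windows overlap and every place lies in some window.
\end{dfn}

\begin{rmk}\label{rmk:idle}
If every process has at least two events, we can obtain sweeping windows by inserting idle events strictly between the first and last events of each process. This preserves tameness and the homotopy type of $S(0,N)$. Indeed, forgetting the new events is a map of schedule spaces with a continuous section and convex fibres, and only the pair $(0,N)$ lies over $(0,N)$.
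\end{rmk}

For the rest of this subsection we fix a tame program with sweeping windows.

\begin{dfn}[The graph of a position]
For a position $p$, the vertices of $\Gamma(p)$ are the occurrences of letters in the words $w^j_{p_j}$. Write $\li^j_r$ and $\lo^j_r$ for those in block $r$ of process $j$. There is an edge from each letter to the next one in its word, and for each $j$ there are edges
\begin{equation}\label{eq:wire}
\lo^j_1\to\li^{j+1}_1\to\lo^j_2\to\li^{j+1}_2\to\cdots\to\lo^j_\ell\to\li^{j+1}_\ell.
\end{equation}
Let $E$ be a set of events, each of which is next in its process at $p$. The graph $\Gamma(p,E)$ is obtained by contracting each of their windows to a vertex. It describes an instant at which the events of $E$ take place.
\end{dfn}

\begin{lem}\label{lem:cycles}
The graph $\Gamma(p,E)$ has one simple cycle for each resource $r$ held by all processes at that instant, and no other. This cycle runs through block $r$ of every process.
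\end{lem}
\begin{proof}
A letter $\lm$ has one incoming and one outgoing edge, so merging it with a neighbour does not affect cycles. We may thus ignore idle windows and the letters between blocks. No edge lowers the index of the block, so a cycle stays in the blocks of one index $r$. The only edges between these blocks are $\lo^j_r\to\li^{j+1}_r$. A cycle must therefore pass from $\li^j_r$ to $\lo^j_r$ for every $j$. This is possible exactly when the block is $\li\lm\lo$ or has been contracted, that is, when $j$ holds $r$.
\end{proof}

\begin{dfn}[The base]
Let $\gamma$ be the $2$-dimensional atom with one input and two output edges, and $\delta$ the one with two input edges and one output edge. With $2$-globes $\alpha_i$ and $\beta_i$, put
\[G=\gamma\cp1\bigl((\alpha_1\cp1\cdots\cp1\alpha_{k-1})\cp0(\beta_1\cp1\cdots\cp1\beta_{k-1})\bigr)\cp1\delta.\]
This molecule has three vertices. Its $2k$ two-cells surround the middle vertex in the cyclic order $\gamma,\alpha_1,\dots,\alpha_{k-1},\delta,\beta_{k-1},\dots,\beta_1$. We rename them $T_1,T'_1,\dots,T_k,T'_k$ in this order.

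An \emph{arc} is the closure of one, two or three consecutive $2$-cells. Since $k\geq3$, no arc contains both $\gamma$ and $\delta$. Each arc is a round submolecule of $G$. Its interior consists of its $2$-cells and the edges between consecutive ones.
\end{dfn}

\begin{dfn}[The molecule of a program]
In process $j$, the \emph{supports} of the letters $\li$, $\lm$ and $\lo$ are the arcs on $\{T'_{j-1},T_j\}$, $\{T_j\}$ and $\{T_j,T'_j\}$ respectively. Given a molecule whose output $2$-boundary is a copy of $G$, we \emph{paste a letter} with support $Q$ by gluing the atom $Q\Rightarrow Q$ along the copy of $Q$. The output $2$-boundary is again a copy of $G$. Two letters whose supports share no $2$-cell can be pasted in either order with the same result.

Suppose that $\Gamma(p)$ is acyclic. Starting from $G$, paste its letters along any linear extension. The resulting $3$-dimensional molecule $W(p)$ does not depend on the extension, and $\M_2W(p)=\Gamma(p)$.

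Choose an injective schedule in $S(0,N)$, and let $e$ be an event, leading from $p$ to $p'$. By Lemma \ref{lem:cycles}, $\Gamma(p,\{e\})$ is acyclic, so we may paste the letters in the window of $e$ consecutively. Their closure $A_e$ in $W(p)$ is therefore the molecule obtained by pasting them onto the union $Q$ of their supports, which is an arc. Each interior element of $Q$ is interior to one of the supports, and so is replaced by a new copy. Hence $A_e$ is round, and $A_e\sqsubseteq W(p)$ by (M4). Define $A'_e$ in the same way from the letters that occupy the window at $p'$. Substituting $A'_e$ for $A_e$ turns $W(p)$ into $W(p')$.

Starting from $W(0)$, glue the atoms $A_e\Rightarrow A'_e$ in the order of the schedule. By (M3), we obtain a $4$-dimensional molecule $U$. Its $4$-cells are the events, and we call its $3$-cells letters. Note that an event replaces all the letters of its window by new $3$-cells, even if the word does not change.

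Each element of dimension $\leq2$ is a copy of an element of $G$, called its \emph{type}. A window contains at most one $\li$ and one $\lo$, so events create no $2$-cells of type $T'_j$.
\end{dfn}

Let $\Lambda_j$ be the graph whose vertices are the $2$-cells of type $T_j$ in $U$ and whose edges are the letters of process $j$. It is the union of the words $w^j_t$, now seen as paths with a common source and a common sink.

\begin{lem}\label{lem:paths}
The $w^j_t$ are the only paths from the source to the sink of $\Lambda_j$. The input of the $t$-th event is contained in $w^j_s$ only for $s=t-1$.
\end{lem}
\begin{proof}
Say that the edges of $w^j_0$ are created at step $0$, and that those of $w^j_{N_j}$ are removed at step $N_j+1$. Since windows overlap, for each $0\leq t\leq N_j$ some edge is created at step $t$ and removed at step $t+1$. This gives the second claim.

Filling in one disc per event makes $\Lambda_j$ contractible. So any path from source to sink is, as a $1$-chain, of the form $w^j_0+\sum_tc_t(w^j_t-w^j_{t-1})$ with $c_t\in\mathbb Z$. Put $c_0=1$ and $c_{N_j+1}=0$. An edge created at step $s$ and removed at step $t$ has coefficient $c_s-c_t$, which must be non-negative. Hence $1=c_0\geq c_1\geq\dots\geq c_{N_j+1}=0$, and the path is one of the $w^j_t$.
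\end{proof}

\begin{lem}\label{lem:diagrams}
Let $f\colon V\to U$ be a pasting diagram. Then $V$ has at most as many elements as $U$. If $\dim V=4$, there are positions $a\leq b$ and an interval $R$ of resources such that
\begin{enumerate}
\item $f$ maps the $4$-cells of $V$ bijectively to the events between $a$ and $b$;
\item the $3$-layerings of $V$ are the orders induced by injective schedules in $S_R(a,b)$;
\item if $R$ contains all resources and $(a,b)=(0,N)$, then $f$ is an isomorphism;
\item if $S_R(a,b)$ contains a constant function, then $V$ is frame-acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
Taking types gives a local embedding $\partial^-_2V\to G$. It is an embedding because $G$ is acyclic \cite[Proposition 8.3.23]{Had}. Along a $2$-layering of $\partial^-_3V$, each letter replaces some $2$-cells by new ones of the same types. So the $2$-cells of $\partial^-_3V$ of a given type, if there are any, form a single path whose edges are the letters incident to them. We call this path the \emph{column} of that type. The column of $T_j$ maps injectively to a path in $\Lambda_j$. The column of $T'_j$ follows a segment of \eqref{eq:wire}, and also maps injectively.

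Extend the column of $T_j$ by a fixed prefix and suffix to a path from the source to the sink of $\Lambda_j$. By Lemma \ref{lem:paths}, we get some $w^j_{a_j}$. Now follow a $3$-layering of $V$. A $4$-cell lying over process $j$ rewrites a segment of this column. By Lemma \ref{lem:paths} again, these $4$-cells map successively to the events numbered $a_j+1,\dots,b_j$, for some $b_j\geq a_j$. If $T_j$ does not occur, put $a_j=b_j=0$. This proves the first point, and shows that $f$ is injective on cells of dimension $\geq2$.

Thus $V$ is obtained from a subset of $G$ by gluing some of the atoms used to build $U$, each at most once and up to replacing a letter by another copy of it. This bounds its size. In the situation of the third point, $f$ is also surjective, since sweeping puts every element of $U$ below an event. So $f$ is then an isomorphism.

The column of $T_j$ occupies a fixed interval of places. Let $R$ be the set of those $r$ such that, for every $j$, this interval contains block $r$. Then $R$ is an interval. Consecutive events of a process share a $3$-cell in $V$, and events of different processes do not. So the $3$-orderings of $V$ are the shuffles of the processes. For such an ordering, the graph $\Gamma_i$ of Lemma \ref{lem:four} is the subgraph of $\Gamma(p,\{x_i\})$ induced on the places of the columns, where $p$ is the position before $x_i$. By Lemma \ref{lem:cycles}, it has a cycle exactly when a resource of $R$ is held by all processes at the instant $x_i$. Holding intervals are closed, so a timing need only be checked at the instants of its events. This proves the second point.

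Finally, suppose that a constant function is a schedule. Then each process has at most one event in $V$, and $\M_2V$ is acyclic by Lemma \ref{lem:cycles}. Let $V'\sqsubseteq V$ be a submolecule that is not an atom, and put $r=\frdim V'$. Then $r\leq2$. We check that $\M_rV'$ is acyclic.
\begin{itemize}
\item Let $r=2$. Send each vertex of $\M_2V'$ to the maximal element of $V$ above it. In $V$, the interior $2$-cells of a window are faces of its own letters only. So an edge either maps to an edge of $\M_2V$, or joins two letters of one event and advances by one place. There is thus no cycle.
\item Let $r=1$. The maximal elements of $V'$ share no $2$-cell, so each column of $V'$ lies below a single maximal element. The vertices of $\M_1V'$ are therefore supported on arcs without common $2$-cells. Hence $\M_1V'$ embeds in the graph obtained from $\M_1G$ by contracting these arcs. That graph is an orientation of a polygon in which the vertex containing $\gamma$ is a source, so it is acyclic.
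\item Let $r=0$. Along an edge of $\M_0V'$, the type of the input vertex strictly advances among the three vertices of $G$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:realise}
The molecule $U$ of a tame program with sweeping windows satisfies $\Sd U\simeq S(0,N)$. The $\omega$-category $\Mol U$ is finite, and $\Sd\mu$ is contractible for each of its decomposable arrows $\mu\neq\mathrm{id}_U$.
\end{prop}
\begin{proof}
Finiteness follows from Lemma \ref{lem:diagrams}. Let $V\to U$ be a decomposable pasting diagram. If $\dim V\leq3$, or if $S_R(a,b)$ contains a constant function, then $V$ is frame-acyclic and Proposition \ref{prop:fa} applies. Assume that neither is the case.

Let $P(a,b)$ be the poset of ordered partitions of the events induced by schedules in $S_R(a,b)$, ordered by refinement. The space $S_R(a,b)$ is an open union of faces of the braid arrangement, and $P(a,b)$ is the poset of these faces. The two are therefore homotopy equivalent. Each partition in $P(a,b)$ has at least two parts and is refined by a layering, so $P(a,b)\subseteq\Sd_3V$.

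An element $z\in\Sd_3V$ is a chain of positions $a=p_0<\dots<p_m=b$ with $m\geq2$, and
\[P(a,b)_{\geq z}=\prod_iP(p_{i-1},p_i).\]
Each factor is non-empty, because $z$ is refined by a layering, and is thus contractible by tameness. Quillen's Theorem A gives $\Sd_3V\simeq S_R(a,b)$. If $V\to U$ is not an isomorphism, this space is contractible by tameness, and so is $\Sd V$ by Lemma \ref{lem:four}.

It remains to show that $\Sd_{<3}U$ is empty. Let $U=A\cp mB$ be a proper splitting with $m\leq2$. Every element of $U$ lies below an event, so both parts contain events. Consecutive events share a $3$-cell, so each process lies in one part. Hence some process $j$ lies in $B$ while $j+1$ lies in $A$. The $2$-cell between $\lo^j_1$ and $\li^{j+1}_1$ then belongs to $A\cap B=\partial^-_mB$. This is impossible, since it is an output face of a $3$-cell of $B$.
\end{proof}

\begin{exm}\label{exm:hexagon}
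Take three processes and one resource. Each process has a single event, which both acquires and releases the resource. The windows are sweeping. If $(a,b)\neq(0,N)$, some process does not hold the resource at any real time, so the program is tame. The space $S(0,N)$ is $\mathbb R^3$ minus its diagonal. We get a molecule $H$ with three $4$-cells and $\Sd H\simeq S^1$.
\end{exm}

\subsection{Realisation of finite homotopy types}

\begin{lem}\label{lem:triangular}
Let $S$ be the space of timings between two positions that satisfy finitely many constraints of the form described in \ref{dfn:schedule}. Suppose that the processes are linearly ordered, with first process $c$. Suppose also that, whenever a process $y\neq c$ has a release in a constraint, all other events of that constraint belong to processes before $y$. Then $S$ is empty or contractible.
\end{lem}
\begin{proof}
Increasing piecewise linear changes of time deform $S$ onto a subspace $S'$ on which the events of $c$ have fixed times. It suffices to contract each non-empty compact subset $Z\subseteq S'$ within $S'$.

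Suppose that the timings in $Z$ already agree on the processes before $y$. For each event $e$ of $y$, move $\tau(e)$ linearly to $\max_{\tau'\in Z}\tau'(e)$. This keeps $\tau$ strictly increasing along $y$. A constraint in which $y$ has no release remains true, since acquisitions are only delayed. In a constraint where $y$ has a release $e$, all other times are constant on $Z$. That constraint is thus automatic or a strict upper bound on $\tau(e)$, and the maximum satisfies it. After treating each process in turn, $Z$ has been moved to a point.
\end{proof}

\begin{dfn}[The program of a simplicial complex]
Let $L$ be a non-empty finite simplicial complex. We let $v$ range over its vertices and $F$ over its maximal simplices. The processes are a \emph{clock} $c$, together with $s_v$, $s'_v$, $t'_F$ and $t_F$. The resources are
\begin{itemize}
\item $\alpha$, which is numbered first, and $\beta$, which is numbered last;
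\item $r_v$ and $r_F$, and $r_{vF}$ whenever $v\notin F$;
\item $g_y$ for $y$ among the $s'_v,t'_F,t_F$, and $g'_y$ for $y$ among the $s_v,s'_v,t'_F$.
\end{itemize}
Write $+r$ for an acquisition and $-r$ for a release. Braces stand for all events of the indicated form, in some fixed order. The processes are
\[
\begin{array}{ll}
c: & +\alpha,\ \{-g_y\},\ \{+r_v,+r_F\},\ \{-r_v,-r_F\},\ \{+g'_y\},\ -\beta;\\[2pt]
s_v: & +r_v,\ -\alpha,\ -g'_{s_v};\\[2pt]
s'_v: & +g_{s'_v},\ \{+r_{vF}\}_{F\not\ni v},\ -r_v,\ -g'_{s'_v};\\[2pt]
t'_F: & +g_{t'_F},\ +r_F,\ \{-r_{vF}\}_{v\notin F},\ -g'_{t'_F};\\[2pt]
t_F: & +g_{t_F},\ +\beta,\ -r_F.
\end{array}
\]
The resource $\alpha$ forces some $s_v$ to start before the clock does, and $\beta$ forces some $t_F$ to finish after it. The resources $r_v$, $r_F$ and $r_{vF}$ will then force $v\in F$.

This program makes sense for any relation between two non-empty finite sets. Reversing time, and exchanging acquisitions with releases, gives the program of the transposed relation. We refer to this as \emph{symmetry}.
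\end{dfn}

\begin{prop}\label{prop:program}
The program of $L$ is tame, and $S(0,N)\simeq L$.
\end{prop}
\begin{proof}
Order the processes as follows: $c$, the $s_v$, the $s'_v$, the $t'_F$, the $t_F$. Every resource except $\alpha$ satisfies the hypothesis of Lemma \ref{lem:triangular}. So $S_R(a,b)$ is empty or contractible if $\alpha\notin R$ or if the constraint of $\alpha$ is vacuous. By symmetry, the same holds with $\beta$ in place of $\alpha$. An interval containing both $\alpha$ and $\beta$ contains all resources.

We are left with a non-empty space $S(a,b)$ in which neither constraint is vacuous. The events $+\alpha$ and $-\beta$ then lie between $a$ and $b$, so the clock runs entirely. The resources $g_y$ force $a_y=0$ unless $y$ is an $s_v$. The resources $g'_y$ force $b_y=N_y$ unless $y$ is a $t_F$. In particular, every release of $\alpha$ lies between $a$ and $b$.

Cover $S(a,b)$ by the open sets $\mathcal O_v$ on which $s_v$ releases $\alpha$ before the clock acquires it. On an intersection of these sets, the constraint of $\alpha$ is replaced by single inequalities, each of which satisfies the hypothesis of Lemma \ref{lem:triangular}. All intersections are thus empty or contractible, and $S(a,b)$ is homotopy equivalent to the nerve of the cover.

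If $a\neq0$, some $s_u$ has already performed its first event. Its remaining events are releases. Moving them before all other events preserves the constraints and each $\mathcal O_v$, and gives a schedule in $\mathcal O_u$. The nerve is then a cone with apex $u$. The case $b\neq N$ follows by symmetry.

Finally, let $(a,b)=(0,N)$. We show that the nerve is $L$. Take a schedule, and an instant between the last acquisition and the first release by the clock of the resources $r_v$ and $r_F$. By the constraint of $\beta$, some $t_F$ still holds $r_F$ at that instant. So $t'_F$ has not acquired $r_F$, and has released no $r_{vF}$. If the schedule lies in $\mathcal O_v$, then $s_v$ holds $r_v$ at that instant. So $s'_v$ has released $r_v$, and has made all its acquisitions. Were $v\notin F$, all processes would now hold $r_{vF}$. Hence every simplex of the nerve is contained in some $F$.

Conversely, let $\varnothing\neq\sigma\subseteq F$. The following order of events defines a schedule in $\bigcap_{v\in\sigma}\mathcal O_v$.
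\begin{enumerate}
\item Run the $s_v$ with $v\in\sigma$. Run the clock until it has released every $g_y$.
\item Run the $t_{F'}$ and $t'_{F'}$ with $F'\neq F$, and then the $s'_v$ with $v\in\sigma$.
\item Let the clock acquire and release every $r_v$ and $r_{F'}$.
\item Run $t'_F$, and then the remaining $s'_v$ and $s_v$.
\item Finish the clock, and then run $t_F$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:universal}
From a non-empty finite simplicial complex $L$ one can compute a $4$-dimensional molecule $U_L$ such that $\Sd U_L\simeq L$ and $\Sd\mu$ is contractible for every other decomposable arrow $\mu$ of the finite $\omega$-category $\Mol{U_L}$. The molecule $U_L$ is not frame-acyclic.
\end{thm}
\begin{proof}
Combine Proposition \ref{prop:program}, Remark \ref{rmk:idle} and Proposition \ref{prop:realise}. Running the clock first gives a $3$-ordering that is not a layering, so $U_L$ is not frame-acyclic by (M2).
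\end{proof}

\section{The pasting theorem}\label{sec:pasting}

\subsection{Flagged equivalences over a base}

We fix $n\in\mathbb N\cup\{\omega\}$. From now on thetas have dimension $\leq n$, and presheaves on $\Theta_n$ take values in spaces.

\begin{dfn}[Flagged equivalence]
The \emph{spine} $\Sp\theta\subseteq\theta$ is the union of the globes given by the generators of $\theta$. A \emph{flagged $(\infty,n)$-category} is a presheaf that is local for the spine inclusions \cite{AF}. A \emph{flagged equivalence} is a map inverted by the corresponding localisation. The nerve $\N C$ of a strict $n$-category is a flagged $(\infty,n)$-category. A polygraph is a \emph{homotopy polygraph} if the squares that attach its $d$-dimensional generators to its $(d-1)$-skeleton are pushouts of flagged $(\infty,n)$-categories.
\end{dfn}

\begin{dfn}[Equivalence over a base]
For a presheaf $B$, the \emph{$B$-equivalences} are the strongly saturated class of maps over $B$ generated by the spine inclusions over $B$. They are flagged equivalences, and composing with $B\to B'$ makes them $B'$-equivalences. If $B$ is a flagged $(\infty,n)$-category, the local objects of the slice are the flagged $(\infty,n)$-categories over $B$. In that case every flagged equivalence over $B$ is a $B$-equivalence.

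We call a map $A\to B$ \emph{anodyne} if it is a $B$-equivalence. Anodyne maps are stable under composition, cobase change and colimits.
\end{dfn}

\begin{dfn}
Let $I$ be a closed set of arrows of $C$. By (T4), the sections $u\colon\theta\to C$ with $u(b_\theta)\in I$ form a subpresheaf $\N_I\subseteq\N C$. When $C=\theta$ and $I$ consists of all arrows except $b_\theta$, we write $\theta^\circ$ for this subpresheaf. Its sections are the non-active functors into $\theta$. For a globe, it is the boundary $\partial O^d$.
\end{dfn}

\begin{lem}\label{lem:theta}
If $\theta$ is not a globe, then $\theta^\circ\to\theta$ is anodyne. For any theta $\theta$ and any closed set $J$ of its arrows, $\Sp\theta\cap\N_J\to\N_J$ is anodyne.
\end{lem}
\begin{proof}
The domain of the second map is $\N_{J_0}$, where $J_0$ is the set of generators in $J$. Add the other arrows $x\in J$ one at a time, in order of rank. By (T1) and (T4), each step is a cobase change of $\theta_x^\circ\to\theta_x$, where $\theta_x$ is not a globe. So the first claim implies the second.

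For the first claim, use induction on the number of generators. The filtration just described shows that $\Sp\theta\to\theta^\circ$ is anodyne. Now apply two-out-of-three over $\theta$.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $I$ be a closed set of arrows of a strict $n$-category $C$. Pulling back along $\N_I\subseteq\N C$ sends flagged equivalences over $\N C$ to $\N_I$-equivalences.
\end{lem}
\begin{proof}
Pullback preserves colimits, so it suffices to consider a spine inclusion over some $u\colon\theta\to C$. Its pullback is the map of Lemma \ref{lem:theta} for $J=u^{-1}I$.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{dfn}
For a space $K$, let $O^d[K]$ be the pushout of $\partial O^d\leftarrow K\times\partial O^d\to K\times O^d$. The projection $O^d[K]\to O^d$ has fibre $K$ over each active section, and is an equivalence over $\partial O^d$. The presheaf $O^d[K]$ is the $d$-fold suspension of the constant presheaf $K$. Suspension preserves the Segal conditions \cite{Rez}, so it is a flagged $(\infty,n)$-category. Note that $O^d[\varnothing]=\partial O^d$.
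\end{dfn}

\begin{prop}\label{prop:attach}
Let $C$ be a ranked $n$-category, and let $I$ and $I'=I\sqcup\{\mu\}$ be closed sets of arrows. Let $d=\dim\mu$, and let $K$ be the classifying space of $\Sd\mu$. Then $\N_I\to\N_{I'}$ factors through an anodyne map $\N_I\to Y$, in such a way that there is a square of presheaves
\[
\begin{tikzcd}
O^d[K]\arrow[r]\arrow[d] & Y\arrow[d]\\
O^d\arrow[r,"\mu"] & \N_{I'}
\end{tikzcd}
\]
which is both a pushout and a pullback. Moreover, $\N_I\to\N_{I'}$ is a flagged equivalence if and only if $K$ is contractible.
\end{prop}
\begin{proof}
An active monomorphism $\theta_u\to\theta_{u'}$ preserves both active and non-active sections. By Lemma \ref{lem:sections}, each $u\in\Sd\mu$ maps $\theta_u^\circ$ into $\N_I$. We define $Y$ as the pushout of
\[\N_I\longleftarrow\colim_{u\in\Sd\mu}\theta_u^\circ\longrightarrow\colim_{u\in\Sd\mu}\theta_u.\]
The map $\N_I\to Y$ is anodyne by Lemma \ref{lem:theta}.

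We compute the fibres of $Y\to\N_{I'}$ at a theta $\xi$. The space $Y(\xi)$ is the disjoint union of $\N_I(\xi)$ and the classifying space of the category of pairs $(u,f)$, with $u\in\Sd\mu$ and $f\colon\xi\to\theta_u$ active. Let $w\colon\xi\to C$ have composite $\mu$, and write $w=u_0\sigma$, where $\sigma$ is a collapse and $u_0\in\Sdi\mu$ is the core. Suppose $w=uf$. Factor $f$ as a collapse followed by an active monomorphism $m$. Then $um$ is non-degenerate by Lemma \ref{lem:sections}, so (T2) gives $um=u_0$ and $f=m\sigma$. The fibre over $w$ is thus the classifying space of the comma category $u_0\downarrow\Sd\mu$. It is $K$ if $u_0$ is the initial object of $\Sdi\mu$, and it is contractible otherwise.

Call $w$ \emph{exceptional} in the first case. The map $\mu\colon O^d\to\N_{I'}$ sends active sections bijectively to exceptional ones, and sends $\partial O^d$ into $\N_I$. The active functors $O^d\to\theta_u$ are natural in $u$, so they induce a map $O^d[K]\to Y$. By the computation above, it is an equivalence on fibres. Since $Y\to\N_{I'}$ is an equivalence away from the exceptional sections, the square is levelwise a pullback and a pushout.

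If $K$ is contractible, then $Y\simeq\N_{I'}$, which proves one direction of the last claim. For the other, we first show that $Y$ is local in the slice over $\N_{I'}$. Let $w\colon\xi\to\N_{I'}$. We must compare its lifts to $Y$ with the lifts of its restriction to $\Sp\xi$.
\begin{itemize}
\item If $w$ is exceptional, it factors through $O^d$. We may then replace $Y\to\N_{I'}$ by its pullback $O^d[K]\to O^d$. This is a map of flagged $(\infty,n)$-categories, so the two spaces of lifts agree.
\item Otherwise, $w$ maps $\Sp\xi$ into $\N_I$. This is clear if $w(b_\xi)\in I$. If $w=u_0\sigma$ with $u_0\in\Sd\mu$, then $\sigma$ sends generators to generators, none of which is the big arrow, and Lemma \ref{lem:sections} applies. Both spaces of lifts are thus contractible.
\end{itemize}
Now suppose that $\N_I\to\N_{I'}$ is a flagged equivalence. Then so is $Y\to\N_{I'}$. This map is its own pullback along $\N_{I'}\subseteq\N C$, so it is an $\N_{I'}$-equivalence by Lemma \ref{lem:pullback}. Its source and target are local, so it is an equivalence of presheaves. Its fibre $K$ is therefore contractible.
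\end{proof}

\begin{thm}\label{thm:main}
Let $C$ be a ranked $n$-category, for instance any $n$-polygraph, or $\Mol X$ for any directed $n$-complex $X$. The following are equivalent.
\begin{enumerate}
\item $C$ is a polygraph and a homotopy polygraph.
\item $\Sd\mu$ is contractible for every decomposable arrow $\mu$ of $C$.
\end{enumerate}
If these categories are merely connected, then $C$ is a polygraph.
\end{thm}
\begin{proof}
Fix $d$. Let $I_0$ be the closed set of arrows that have dimension $<d$, or have dimension $d$ and are indecomposable. By Proposition \ref{prop:attach} with $K=\varnothing$, the presheaf $\N_{I_0}$ is obtained from $\N C_{\leq d-1}$ by attaching one globe along its boundary for each indecomposable $d$-arrow. Consider
\[\iota\colon\N_{I_0}\to\N C_{\leq d}.\]
The square attaching these arrows is a homotopy pushout exactly when $\iota$ is a flagged equivalence. It is a strict pushout exactly when nerves of strict $n$-categories are local for $\iota$. By Lemma \ref{lem:ranked}, it is the only square that can exhibit $C$ as a polygraph in dimension $d$.

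Well-order the decomposable $d$-arrows compatibly with their ranks, and add them to $I_0$ one at a time. This writes $\iota$ as a transfinite composite of maps $\N_I\to\N_{I'}$ as in Proposition \ref{prop:attach}. When $K$ is connected, every set-valued presheaf is local for $O^d[K]\to O^d$. This proves the last claim. When every $K$ is contractible, each step is a flagged equivalence. So the second condition implies the first.

Conversely, suppose that $\iota$ is a flagged equivalence. By Lemma \ref{lem:pullback}, so is its pullback $\N_{I_0}\to\N_I$ for every stage $I$. By two-out-of-three, so is every step $\N_I\to\N_{I'}$. Proposition \ref{prop:attach} now gives the second condition.
\end{proof}

\begin{cor}\label{cor:dcpx}
Let $X$ be a directed complex. Then $\Mol X$ is a polygraph and a homotopy polygraph if and only if $\Sd V$ is contractible for every pasting diagram $V\to X$ that is not a cell.
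\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} and Remark \ref{rmk:sd}.
\end{proof}

\noindent With Proposition \ref{prop:fa}, this recovers \cite[Theorem 3.17]{Cha}.

\subsection{Applications}

\begin{rmk}\label{rmk:regular}
For an atom $A$ of dimension $\leq4$, the $\omega$-category $\Mol A$ is a regular plex in the sense of Henry \cite[Theorem 1.66 and Remark 1.67]{Cha}. So if $U$ is a $4$-dimensional molecule and $\Mol U$ is a polygraph, then it is a regular polygraph.
\end{rmk}

\begin{cor}\label{cor:undecidable}
Let $L$ be a connected finite simplicial complex. Then $\Mol{U_L}$ is a regular $4$-polygraph with finitely many arrows. It is a homotopy polygraph if and only if $L$ is contractible. In particular:
\begin{enumerate}
\item there are molecules $U$ that are not frame-acyclic and for which $\Mol U$ is a homotopy polygraph;
\item no algorithm decides, given a $4$-dimensional molecule $U$, whether $\Mol U$ is a homotopy polygraph.
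\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:universal} and \ref{thm:main} with Remark \ref{rmk:regular}. For the last point, contractibility of finite simplicial complexes is undecidable by a theorem of Novikov (see the appendix of \cite{Tan}), whereas connectedness is decidable.
\end{proof}

\begin{thm}\label{thm:henry}
All positive $n$-polygraphs are homotopy polygraphs if and only if $n\leq2$. All regular $n$-polygraphs are homotopy polygraphs if and only if $n\leq3$.
\end{thm}
\begin{proof}
The two positive statements are \cite[Corollaries 3.38 and 3.39]{Cha}. Let $H$ be the molecule of Example \ref{exm:hexagon}. By Proposition \ref{prop:realise}, Theorem \ref{thm:main} and Remark \ref{rmk:regular}, $\Mol H$ is a regular $4$-polygraph that is not a homotopy polygraph.

For the positive case, write $\cp0$ as juxtaposition. Consider the positive $3$-polygraph with objects $0,1,2,3$ and generators
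\begin{gather*}
a,a'\colon0\to1,\qquad f\colon1\to2,\qquad b,b'\colon2\to3,\\
\alpha,\alpha'\colon a\Rightarrow a',\qquad\beta,\beta'\colon b\Rightarrow b',\qquad
x\colon\alpha f\Rrightarrow\alpha'f,\qquad y\colon f\beta\Rrightarrow f\beta'.
\end{gather*}
By interchange, the following four expressions define the same arrow $\mu$:
\[xb\cp1a'y,\qquad ay\cp1xb',\qquad x\beta\cp2\alpha'y,\qquad\alpha y\cp2x\beta'.\]
We claim that they are its only proper splittings. The arrow $\mu$ contains $x$ and $y$ once each. It has no proper $0$-splitting, since $x$ goes from $0$ to $2$ and $y$ from $1$ to $3$. A proper $1$-splitting passes through $a'fb$ or $afb'$, and this determines its two parts. In a proper $2$-splitting, each part contains one $3$-dimensional generator and has $1$-boundaries $afb$ and $a'fb'$. The part containing $x$ is thus $xb$ or $xb'$, composed along $\cp1$ with a whiskering of $\beta$ or $\beta'$. By interchange it equals $x\beta$ or $x\beta'$. Likewise the other part is $\alpha y$ or $\alpha'y$. Comparing $2$-boundaries proves the claim.

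The parts of the two $1$-splittings have no proper $1$- or $2$-splitting, and the parts of the two $2$-splittings have no proper $2$-splitting. So $\Sd\mu$ has exactly four objects. There are two active monomorphisms $O^3\cp2O^3\to O^3\cp1O^3$. They provide one morphism from each $2$-splitting to each $1$-splitting, and there are no other non-identity morphisms. Thus $\Sd\mu\simeq S^1$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{comm}\label{comm:campion}
Forest's torsion axiom \cite{For} excludes cycles between two cells, whereas the cycle in $\M_2H$ involves three. It appears to us that $H$ is a torsion-free complex. In dimensions $\leq2$ the relevant conditions can be read in $G$, and in dimension $3$ a path leaving one $4$-cell stops at a letter $\li$ of the next. If so, Theorems A and B of \cite{Cam} require a stronger hypothesis than torsion-freeness. The step affected is the lemma asserting that one of the preorders $\mathrm{At}_k(\mu)$ is not an equivalence relation. None of our results depends on this observation. The molecule $H$ is not loop-free in Steiner's sense, so it has no bearing on that case.
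\end{comm}

We end with the conjecture on the diagrammatic model. Recall that $(\infty,n)$-categories are the univalent flagged $(\infty,n)$-categories. The \emph{fundamental spine} of a molecule $U$ is the map $\Sp U\to\N(\Mol U)$, where $\Sp U$ is the colimit of the $\N(\Mol{\cl x})$ over $x\in U$, taken in set-valued presheaves \cite[Definition 3.1]{Cha}.

\begin{thm}\label{thm:diagrammatic}
Let $n\geq4$, and let $E$ be an $(\infty,n)$-category that is local for the fundamental spine of $U_{S^0}$. Then the space $E_0$ of objects of $E$ is $4$-truncated. Consequently, the localisation of $(\infty,n)$-categories at the fundamental spines of $n$-molecules is not equivalent to the $\infty$-category of diagrammatic $(\infty,n)$-categories.
\end{thm}
\begin{proof}
Put $U=U_{S^0}$, and let $I$ consist of all arrows of $\Mol U$ except $\mathrm{id}_U$. This set is closed by the bound in Lemma \ref{lem:diagrams}. For closed $J\subseteq I$, let $\Sp_J$ be the colimit of the set-valued presheaves $\N_J\cap\N(\Mol{\cl x})$, so that $\Sp_I=\Sp U$. We show by induction on $J$ that $\Sp_J\to\N_J$ is a flagged equivalence.

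Add one arrow $\nu$ to $J$. Let $\iota_\nu\colon\N_{<\nu}\to\N_{\leq\nu}$ be the inclusion given by the set of factors of $\nu$, without and with $\nu$ itself. One copy of $\iota_\nu$ is attached to $\N_J$. One copy is attached to $\Sp_J$ for each component of the poset of those $x$ such that $\nu$ lies in $\cl x$. If $\nu$ is a cell, this poset has a least element, so the same monomorphism is attached on both sides. Otherwise $\iota_\nu$ is a flagged equivalence, by Theorem \ref{thm:universal} and Proposition \ref{prop:attach}. In both cases the induction step follows.

By Proposition \ref{prop:attach}, the fundamental spine of $U$ is therefore, up to flagged equivalence, a cobase change of $O^4[S^0]\to O^4$. Let $e\in E_0$, and consider the constant functor $\Mol U\to E$ at $e$. Since $E$ is local, the map
\[\operatorname{Map}(O^4,E)\to\operatorname{Map}(O^4[S^0],E)\]
has a contractible fibre over the constant functor at $e$. Let $Z$ be the space of $4$-arrows of $E$ whose boundary is constant at $e$. This fibre is the fibre of the diagonal $Z\to Z\times Z$ over the pair of identities, namely $\Omega(Z,\mathrm{id})$. By univalence, the invertible arrows in $Z$ form the space $\Omega^4(E_0,e)$. Hence $\Omega^5(E_0,e)$ is contractible for all $e$, as claimed.

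In the localisation, all mapping spaces out of the terminal object are thus $4$-truncated. On the other hand, the diagrammatic $(\infty,0)$-model structure is a left Bousfield localisation of the diagrammatic $(\infty,n)$-model structure, and is Quillen equivalent to simplicial sets \cite{CH}. So every space occurs as a mapping space out of the terminal diagrammatic $(\infty,n)$-category. The two $\infty$-categories cannot be equivalent.
\end{proof}

{\small
\begin{thebibliography}{HORR23}
\bibitem[AF18]{AF} D.~Ayala and J.~Francis. Flagged higher categories. In \emph{Topology and Quantum Theory in Interaction}, Contemp. Math. 718, 2018.
\bibitem[Ber02]{Ber} C.~Berger. A cellular nerve for higher categories. \emph{Adv. Math.} 169, 2002.
\bibitem[BR13]{BR} J.~Bergner and C.~Rezk. Reedy categories and the $\Theta$-construction. \emph{Math. Z.} 274, 2013.
\bibitem[Cam23]{Cam} T.~Campion. An $(\infty,n)$-categorical pasting theorem. arXiv:2311.00200.
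\bibitem[Cha26]{Cha} C.~Chanavat. A strengthened $(\infty,n)$-categorical pasting theorem. arXiv:2603.22242.
\bibitem[CH24]{CH} C.~Chanavat and A.~Hadzihasanovic. Model structures for diagrammatic $(\infty,n)$-categories. arXiv:2410.19053.
\bibitem[Col18]{Col} T.~Columbus. \emph{2-Categorical Aspects of Quasi-Categories}. PhD thesis, Karlsruher Institut f\"ur Technologie.
\bibitem[Dij68]{Dij} E.~W.~Dijkstra. Co-operating sequential processes. In \emph{Programming Languages}, Academic Press, 1968.
\bibitem[For22]{For} S.~Forest. Unifying notions of pasting diagrams. \emph{Higher Structures} 6, 2022. arXiv:1903.00282.
\bibitem[Had24]{Had} A.~Hadzihasanovic. \emph{Combinatorics of higher-categorical diagrams}. arXiv:2404.07273.
\bibitem[Hen18]{Hen18} S.~Henry. Regular polygraphs and the Simpson conjecture. arXiv:1807.02627.
\bibitem[Hen19]{Hen19} S.~Henry. Non-unital polygraphs form a presheaf category. \emph{Higher Structures} 3, 2019. arXiv:1711.00744.
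\bibitem[HK23]{HK} A.~Hadzihasanovic and D.~Kessler. Higher-dimensional subdiagram matching. \emph{LICS 2023}. arXiv:2304.09216.
\bibitem[HORR23]{HORR} P.~Hackney, V.~Ozornova, E.~Riehl and M.~Rovelli. An $(\infty,2)$-categorical pasting theorem. \emph{Trans. Amer. Math. Soc.} 376, 2023.
\bibitem[Rez10]{Rez} C.~Rezk. A Cartesian presentation of weak $n$-categories. \emph{Geom. Topol.} 14, 2010.
\bibitem[Tan16]{Tan} M.~Tancer. Recognition of collapsible complexes is NP-complete. \emph{Discrete Comput. Geom.} 55, 2016.
\bibitem[Zie15]{Zie15} K.~Ziemia\'nski. On execution spaces of PV-programs. arXiv:1502.04498.
\bibitem[Zie16]{Zie16} K.~Ziemia\'nski. Spaces of directed paths on pre-cubical sets. arXiv:1605.08305.
\end{thebibliography}}

\end{document}
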